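\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cn}{\Omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\conn}{\leftrightarrow}

\begin{document}
\title[The critical window of Hamming graphs]{Random subgraphs of Hamming graphs:\\
The location of the critical window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bond percolation on the Hamming graph $H(d,n)$, which has $V=n^d$
vertices. Its phase transition takes place in a window of relative width
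$V^{-1/3}$ around an implicitly defined value $p_c$. Van der Hofstad and Luczak
conjectured that, for fixed $d$, a polynomial in $1/n$ locates this window.
This was known for $d\le 6$.

We prove the conjecture for every $d$. The coefficients turn out to be rational
functions of $d$, and we compute the third one. The result follows from a general
principle: the critical window lies at the first positive zero of a Taylor
polynomial of the inverse susceptibility, of degree logarithmic in $V$. We prove
this uniformly over all Hamming graphs, including the hypercube, and for rapidly
mixing transitive graphs of large degree.
\end{abstract}
\maketitle

\section{Introduction}

The Hamming graph $H(d,n)$ has vertex set $\Z_n^d$, with an edge between any two
vertices that agree in all but one coordinate. It has volume $V=n^d$ and degree
$\cn=d(n-1)$, and $H(d,2)$ is the hypercube. We consider bond percolation with
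edge probability $p$ on this graph and on other finite connected transitive
graphs $G$, for which $V$ and $\cn$ have the same meaning. Let $\tau(u,v)$ be the
probability of the event $u\conn v$ that an open path joins $u$ to $v$, and let
$\chi(p)=\sum_v\tau(u,v)$ be the expected cluster size.

Borgs, Chayes, van der Hofstad, Slade and Spencer \cite{BCHSS1,BCHSS2} fix a
constant $\lambda>0$ and define the critical value $p_c$ by
\begin{equation}\label{pcdef}
\chi(p_c)=\lambda V^{1/3}.
\end{equation}
For Hamming graphs and small $\lambda$, they show that the largest cluster has
size of order $V^{2/3}$ throughout the \emph{critical window}
$p=p_c(1+O(V^{-1/3}))$, and is much smaller below it. Van der Hofstad and Luczak
\cite{HL} proved that on $H(2,n)$ the largest cluster at $p_c(1+\vep)$ has size
close to $2\vep V$ when $(\log V)^{1/3}V^{-1/3}\ll\vep\ll1$. Nachmias \cite{N}
removed the logarithmic gap in the location of the transition for $d=2,3$, and
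van der Hofstad and Nachmias \cite{HN} established the barely supercritical law
of large numbers in every dimension. More detailed results, on the subcritical
phase and on the critical scaling limit of the hypercube, are in \cite{HuN,BBN}.

Except in low dimensions, these theorems describe the transition relative to
$p_c$ without saying where the window is. It was conjectured in
\cite[Section~1.2]{HL} that, for fixed $d$, there are coefficients $a_i(d)$ with
\begin{equation}\label{conj}
p_c=\sum_{i=1}^{\lceil d/3\rceil}a_i(d)\,n^{-i}+O(n^{-1-d/3}).
\end{equation}
The problem appears again as \cite[Open Problem~15.4]{HH}. For $d\le3$,
\eqref{conj} follows from \cite{BCHSS1,BCHSS2}. Federico, van der Hofstad, den
Hollander and Hulshof \cite{FHHH} found the second coefficient, which settles
$d\le6$. They left open the existence of the later coefficients, and also whether
these would be rational.

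The aim of this paper is to prove \eqref{conj} for all $d$. We write $o$ for a
fixed vertex and $D$ for the transition matrix of simple random walk. The letters
$C$ and $c$ denote positive constants whose values may change, $\|\cdot\|_q$ is the
$L^q$ norm of a random variable, and logarithms are natural.

\subsection{The model and the results}

Since $\cn^{-1}=d^{-1}\sum_{i\ge1}n^{-i}$, our first theorem implies \eqref{conj}.

\begin{theorem}[The critical value of $H(d,n)$]\label{thm-ham}
There are rational functions $c_1,c_2,\ldots\in\Q(d)$, with $c_k$ having no poles
outside $\{0,1,\ldots,k-1\}$, such that the following holds. For fixed $d\ge2$
and $\lambda>0$, as $n\to\infty$,
\begin{equation}\label{main}
p_c=\sum_{k=1}^{\lceil d/3\rceil}c_k(d)\,\cn^{-k}+O(\cn^{-1}V^{-1/3}).
\end{equation}
The first three coefficients are $c_1=1$, $c_2=(2d^2-1)/(2(d-1)^2)$ and
\begin{align*}
c_3={}&\frac{d^3(5d^2-10d+2)}{2(d-1)^3(d-2)^2}-1-\frac9{2(d-1)}-\frac{10}{(d-1)^2}\\
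&-\frac{67}{6(d-1)^3}-\frac{11}{2(d-1)^4}-\frac1{(d-1)^5}.
\end{align*}
Moreover, with $\hat p=\sum_{k=1}^{\lfloor d/3\rfloor+1}c_k(d)\cn^{-k}$, for all
sufficiently large $\mu$,
\begin{equation}\label{centre}
\limsup_{n\to\infty}\bigg|\frac{V^{1/3}}{\chi\big(\hat p\,(1-\mu V^{-1/3})\big)}-\mu\bigg|
\le\frac{C}{\mu^2}.
\end{equation}
\end{theorem}

Property \eqref{centre} determines $\hat p$ up to $o(\cn^{-1}V^{-1/3})$, so it
identifies a centre for the window. We deduce Theorem~\ref{thm-ham} from a result
that holds in each of the following two settings.

\begin{itemize}
\item[(H)] $G=H(d,n)$ with arbitrary $d,n\ge2$, and $\lambda$ is a sufficiently
small constant. We put $\Lambda=\log V$.
\item[(M)] $G$ is any finite connected transitive graph and $\lambda>0$ is any
constant. For some constant $K\ge1$,
\[
D^r(o,o)\le K/V\ \text{ for some even } r\le K\log V,\qquad
K'\log V\le\cn\le KV^{1/2},
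\]
where $K'$ is a sufficiently large constant depending only on $K$. We put
$\Lambda=K\log V$.
\end{itemize}

\begin{theorem}[The Taylor series locates the window]\label{thm-gen}
Assume \textup{(H)} or \textup{(M)}, and let $V$ be large. Let $F(p)$ be the Taylor
polynomial of $1/\chi(p)$ at $p=0$ of degree $\lfloor\Lambda\rfloor$. Then
\begin{equation}\label{approx}
\Big|\frac1{\chi(p)}-F(p)\Big|\le C\Big(\frac{\chi(p)^2}{V}+V^{-0.35}\Big)
\qquad\text{for all }p\le p_c,
\end{equation}
and the smallest positive zero $p_*$ of $F$ satisfies
\begin{equation}\label{root}
|p_c-p_*|\le C\,\cn^{-1}V^{-1/3}.
\end{equation}
Here $C$ depends only on $\lambda$ and, in case \textup{(M)}, on $K$.
\end{theorem}

\subsection{Discussion and heuristics}

The coefficients of $F$ are finite sums over subgraphs with at most $\Lambda$
edges. Theorem~\ref{thm-gen} therefore gives an explicit formula for the position
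of the window. Setting (M) includes all transitive expanders in the stated range
of degrees, with no condition on the girth. Setting (H) allows $d$ and $n$ to grow
in any manner. For the hypercube, van der Hofstad and Slade \cite{HS05,HS06}
expanded $p_c$ in powers of $1/d$ to any fixed order. Their error term is
polynomially small, whereas the window and the error in \eqref{root} are
exponentially small.

By \eqref{main}, we may replace $p_c$ by an explicit polynomial in the results on
$H(d,n)$ quoted above. The three coefficients displayed cover $d\le9$, and
Section~\ref{sec-exp} gives a finite procedure for the others. The formulation of
the conjecture in \cite{FHHH} ends the sum at $\lfloor d/3\rfloor$. Since
$c_3(7)\neq0$, the upper limit $\lceil d/3\rceil$ of \cite{HL} is the correct one.
As a check on $c_3$, formally setting $n=2$ in the first three terms gives
$d^{-1}+d^{-2}+\frac72d^{-3}+O(d^{-4})$, in agreement with \cite{HS06}.

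Here is the picture behind \eqref{approx}. A shortest open path behaves like a
random walk that is penalised for the loops it forms with the rest of the cluster.
Loops shorter than the mixing time are seen by the first $\Lambda$ terms of the
Taylor series. A longer loop closes with probability about $1/V$, and summing over
the lengths of its two sides gives the error $\chi^2/V$. The main difficulty is
that near $p_c$ the paths are far longer than $\Lambda$, so that the Taylor
polynomial of $\chi$ itself is useless. We use a renewal equation to cancel the
dependence on the distant future.

Several ingredients are borrowed. The coupling of a cluster to a branching random
walk with killing is standard, and was applied to this problem in \cite{FHHH}. Our
renewal equation is in the spirit of the lace expansion \cite{BS,HS90} and of the
expansion in \cite{HHo}. The use of random walk mixing to randomise a long
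connection comes from \cite{HN}, and contributions are sorted by the directions
they use as in \cite{HS05}. Case (M), and with it Theorem~\ref{thm-ham}, relies on
no lace expansion estimate. Case (H) uses two such estimates from \cite{BCHSS2}.

We do not prove that the constant in \eqref{main} is uniform in $d$, and our
method does not cover graphs of bounded degree.

\section{Overview of the proof of Theorem \ref{thm-gen}}\label{sec-over}

In this section we reduce Theorem~\ref{thm-gen} to three propositions. Put
\begin{gather*}
x=\cn p,\qquad \kappa=\frac{\log V}{\Lambda}\le1,\qquad
\theta(m)=\min\{\kappa m,\log V\},\\
L=2\lceil\Lambda\rceil,\qquad M=\lceil50L/\kappa\rceil .
\end{gather*}
The function $\theta$ is concave and subadditive, and $\theta(m)\ge cm$ for
$m\le M+L$. Also, $L\le C\cn$. In case (H) we use the following facts from
\cite[Theorems~1.4 and~6.1]{BCHSS2}, where hats denote Fourier transforms on
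$\Z_n^d$. If $\lambda$ is small and $V$ is large, then for $p\le p_c$ and $k\ne0$,
\begin{equation}\label{cited}
\cn p_c\le1+C(\cn^{-1}+V^{-1/3}),\qquad |\hat\tau(k)|\le\frac{C}{1-\hat D(k)}\le Cd .
\end{equation}
Until the end of Section~\ref{sec-trunc} we assume that $V$ is large and that
\begin{equation}\label{stand}
0<p\le p_c,\qquad x\le1+C_0/\Lambda .
\end{equation}
In case (H) we choose $C_0$ so that the second condition follows from
\eqref{cited}. In case (M) we take $C_0=1$. Under \eqref{stand}, $x^m\le C$ for
all $m\le M+L$.

Let $g_r$ be the expected number of vertices whose shortest open path to $o$ has
length $r$, so that $g_0=1$ and $\chi=\sum_rg_r$. Define $\pi_1,\pi_2,\ldots$ by
the renewal equation
\begin{equation}\label{renew}
g_r=\sum_{a=1}^r\pi_a\,g_{r-a}\qquad(r\ge1).
\end{equation}
Both $g_a$ and $\pi_a$ are polynomials divisible by $p^a$, and $\pi_1=x$. Hence,
as formal power series,
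\begin{equation}\label{formal}
\frac1\chi=1-\sum_{a\ge1}\pi_a=1-x-\sum_{m\ge2}f_mx^m ,
\end{equation}
where the second equality defines the $f_m$.

\begin{proposition}[Decay of the Taylor coefficients]\label{prop-coef}
For $2\le m\le\Lambda$, we have $|f_m|\le C\cn^{-1}e^{-0.4\kappa m}$.
\end{proposition}

\begin{proposition}[Taylor approximation of the renewal coefficients]\label{prop-tay}
\[
\Big|1-\sum_{a=1}^L\pi_a-F(p)\Big|\le CV^{-0.4}.
\]
\end{proposition}

\begin{proposition}[Truncation of the renewal equation]\label{prop-trunc}
\[
\Big|1-\sum_{a=1}^L\pi_a-\frac1\chi\Big|\le C\Big(\frac{\chi^2}V+V^{-0.35}\Big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-gen}]
The last two propositions give \eqref{approx} under \eqref{stand}. By
Proposition~\ref{prop-coef}, uniformly for $0\le x\le e^{0.2\kappa}$,
\begin{equation}\label{slope}
F=1-x+O(\cn^{-1}),\qquad \frac{dF}{dx}=-1+O(\cn^{-1}),
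\end{equation}
with constants that do not depend on $\lambda$ or $K'$. Suppose that
$\cn p_c>1+1/\Lambda$ in case (M). Then \eqref{approx} at $x=1+1/\Lambda$ gives
\[
0<1/\chi\le-1/\Lambda+C/\cn+CV^{-1/3},
\]
which is false for large $K'$ and $V$. So \eqref{stand} holds for all
$0<p\le p_c$ in both cases, and \eqref{approx} follows. By \eqref{slope}, $F$ has
exactly one zero in the above range of $x$. Since $F(p_c)=O(V^{-1/3})$ by
\eqref{approx}, we obtain \eqref{root}.
\end{proof}

The rest of the paper is organised as follows. Section~\ref{sec-brw} expresses
$\pi_a$ as a sum over trees of walks. In Section~\ref{sec-count} we count these
trees and prove Propositions~\ref{prop-coef} and~\ref{prop-tay}.
Proposition~\ref{prop-trunc} is proved in Section~\ref{sec-trunc}, and
Theorem~\ref{thm-ham} in Section~\ref{sec-exp}.

\section{Comparison to a branching random walk}\label{sec-brw}

The identities in this section hold on any transitive graph.

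\subsection{Component exploration}

A \emph{walk} $u$ is a nearest-neighbour walk started at $o$. We write $|u|$ for
its length, and call its endpoint $\bar u$ its \emph{site}. Fix an order on the
neighbours of each vertex, and order the walks first by length and then
lexicographically. The ancestors of a walk are its initial segments, including the
walk itself. A \emph{tree} is a nonempty set of walks that is closed under taking
ancestors. Let $\cT$ be the random tree in which each child of a member is included
independently with probability $p$.

In a tree $T$, the trivial walk is \emph{alive}. Any other walk is alive if its
parent is alive and no earlier alive walk has the same site. The same rule applies
in the subtree of descendants of any $v\in T$, with $v$ in the role of the trivial
walk.

\begin{lemma}[Exploration]\label{lem-bfs}
Condition on the walks of length at most $r$ in $\cT$. Let $S$ and $B$ be the sets
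of sites of alive walks of length less than $r$ and equal to $r$, respectively. In
bond percolation on $G$, call an open self-avoiding path \emph{admissible} if it
starts in $B$ and avoids $S$. Identify it with the walk obtained by prefixing the
alive walk that ends at its starting point. Then the alive walks of length at
least $r$ have the same law as the least admissible paths to the vertices that can
be reached.
\end{lemma}

\begin{proof}
Run a breadth-first search from $B$, avoiding $S$, in the order of the walks. It
examines an edge only when the edge leads from the site of an alive walk $u$ to a
vertex not yet reached. So no edge is examined twice, and we may declare the edge
open exactly when the corresponding child of $u$ lies in $\cT$. Initial segments
of least paths are least, so the search finds precisely the least admissible paths.
\end{proof}

Taking $r=0$ shows that $g_a$ is the expected number of alive walks of length $a$.

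\subsection{The renewal coefficients}

Let $T$ be a finite tree and let $\gamma\in T$ have maximal length $r$. Its
ancestors $\gamma_0,\ldots,\gamma_r$ form the \emph{spine}. Let $T^a$ be the set of
descendants of $\gamma_a$ in $T$. For $a\le b$, let $U_{a,b}$ be the indicator that
$\gamma_b$ is alive in $T^a$; thus $U_{a,a}=1$. Define integers $J_b$ recursively by
\begin{equation}\label{Jdef}
U_{0,b}=\sum_{a=1}^bJ_aU_{a,b}\qquad(1\le b\le r).
\end{equation}

We write $\prob$ and $\E$ for the law under which $\gamma$ is an $r$-step simple
random walk and $T$ is $\cT$, conditioned to contain $\gamma$ and cut off at length
$r$. Then $g_b=x^b\E U_{0,b}$. The variable $J_a$ depends only on $\gamma_a$ and on
the earlier walks, none of which descends from $\gamma_a$. By transitivity,
$\E[U_{a,b}\mid J_a]=x^{a-b}g_{b-a}$. Comparing \eqref{Jdef} with \eqref{renew} gives
\begin{equation}\label{piJ}
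\pi_a=x^a\,\E J_a .
\end{equation}

A walk of $T$ is a \emph{repeat} if an earlier walk of $T$ has the same site. Let
$\ell(T)$ be the number of repeats and $m(T)=|T|-1$ the number of edges. Both are
increasing in $T$. We call $s\ge1$ a \emph{cut} if no walk in $T^s$ shares its site
with a walk in $T\setminus T^s$.

\begin{lemma}[Factorisation]\label{lem-cut}
\textup{(i)} If $s$ is a cut, then $J_b=0$ for all $b>s$.

\textup{(ii)} We have $J_1=1$, and $J_b=0$ if $b\ge2$ and $\gamma_b$ is not a
repeat. Moreover, $|J_b|\le2^{\min\{b,\ell(T)\}}$.
\end{lemma}

\begin{proof}
(i) If $\gamma_s$ is alive in $T^a$, then the same walks of $T^s$ are alive in $T^a$
as in $T^s$. So $U_{a,b}=U_{a,s}U_{s,b}$ for $a\le s\le b$. Multiplying \eqref{Jdef}
at $s$ by $U_{s,b}$ gives $U_{0,b}=\sum_{a\le s}J_aU_{a,b}$, and the claim follows
by induction on $b$.

(ii) Clearly $U_{0,1}=1$. If $\gamma_b$ is not a repeat, then $U_{a,b}=U_{a,b-1}$
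for $a<b$, and \eqref{Jdef} at $b-1$ gives $J_b=0$. Finally,
$|J_b|\le1+\sum_{a<b}|J_a|$. The right side equals $2$ for $b=2$, and it at most
doubles at each repeat on the spine.
\end{proof}

\subsection{Expansion in trees}

The \emph{shape} of a finite tree $H$ is the underlying plane tree, and its
\emph{pattern} is the partition of its vertices according to their sites.
Identifying vertices with the same site gives a connected multigraph $\Gamma(H)$
with $m(H)$ edges and cycle rank $\ell(H)$. We call $H$ \emph{bridgeless} if
$m(H)\ge1$ and $\Gamma(H)$ has no bridge.

We say that $H$ is \emph{grown from $\gamma$} if it can be built from the spine by
steps of the following kind: take a new walk $u$, with $|u|\le|\gamma|$, whose site
is already a site of the current tree, and add $u$ and its ancestors. Growing
inside $T$ for as long as possible gives the \emph{core} of $T$. No walk of $T$
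outside the core shares a site with a walk in it. Hence the core contains every
grown subtree of $T$, and every other grown subtree can be extended by one step
inside $T$.

At most $2\ell(H)$ walks of $H$ share their site with another walk. So a bridgeless
tree has at most $2\ell(H)$ leaves, and a grown tree has at most $2\ell(H)+1$.

For a tree $H$ in which $\gamma$ has maximal length $r$, put
\[
\hat J(H,\gamma)=\sum_Y(-1)^{|Y|}J_r(H\setminus Y),
\]
where $Y$ runs over the sets of leaves of $H$ other than $\gamma$. By
inclusion--exclusion, $J_r(T)=\sum_{H\subseteq T}\hat J(H,\gamma)$, the sum being
over subtrees containing $\gamma$.

\begin{lemma}[Contributing trees]\label{lem-supp}
Let $r\ge2$. Then $J_r(T)$ equals the value of $J_r$ on the core of $T$, and it
vanishes unless the core is bridgeless. Further, $\hat J(H,\gamma)=0$ unless $H$ is
bridgeless and grown from $\gamma$, and $|\hat J(H,\gamma)|\le8^{\ell(H)}$.
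\end{lemma}

\begin{proof}
Walks outside the core do not affect which walks in the core are alive, in any
$T^a$. This proves the first claim. It also shows that, if $H$ has a leaf outside
its core, then the terms of $\hat J(H,\gamma)$ cancel in pairs.

In a grown tree, no edge off the spine is a bridge. If the $s$-th spine edge is a
bridge, then $s$ is a cut in every subtree containing $\gamma$. On all these
subtrees $J_r=0$, by Lemma~\ref{lem-cut}(i) if $s<r$ and by
Lemma~\ref{lem-cut}(ii) if $s=r$. Finally, for bridgeless $H$ the sum defining
$\hat J$ has at most $4^{\ell(H)}$ terms, each at most $2^{\ell(H)}$ in absolute
value.
\end{proof}

From \eqref{piJ} and \eqref{formal} we now obtain
\begin{equation}\label{trees}
\pi_r=\sum_{|\gamma|=r}\sum_H\hat J(H,\gamma)\,p^{m(H)}\quad(r\ge2),\qquad
\frac1\chi=1-x-\sum_{H}w(H)\,p^{m(H)}.
\end{equation}
Here $w(H)$ is the sum of $\hat J(H,\gamma)$ over the walks $\gamma\in H$ of maximal
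length if that length is at least $2$, and is zero otherwise. It depends only on
the shape and pattern of $H$, vanishes unless $H$ is bridgeless, and satisfies
$|w(H)|\le16^{\ell(H)}$.

\section{Counting trees}\label{sec-count}

\subsection{Key ingredients}

Let $P_m=\max_{u,v}D^m(u,v)$. Let $\xi$ be a uniformly chosen eigenvalue of $D$,
counted with multiplicity, and let $\rho_m$ be the mean of $|\xi|^m$. By
transitivity and the Cauchy--Schwarz inequality, $P_m\le\rho_m$.

\begin{lemma}[Random walk estimate]\label{lem-rw}
We have $\rho_\Lambda\le C\cn^{-1}V^{-0.45}$, and
$P_m\le C\cn^{-1}e^{-0.45\theta(m)}$ for all $m\ge1$.
\end{lemma}

\begin{proof}
In case (M), $\rho_\Lambda\le K/V\le K^2\cn^{-1}V^{-1/2}$. In case (H),
$1-\xi=nI/((n-1)d)$, where $I$ is binomial with parameters $d$ and $1-1/n$. Since
$\xi^\Lambda\le e^{-\Lambda(1-\xi)}$ for $\xi\ge0$, the nonnegative eigenvalues
contribute at most $\beta_n^d$ to $\rho_\Lambda$, where
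\[
\beta_n=\frac1n+\frac{n-1}n\,n^{-n/(n-1)}\le\min\{2/n,\,n^{-0.6}\}.
\]
The bound $n^{-0.6}$ follows from the bound $2/n$ for $n\ge6$, and is checked
directly for $n\le5$. For $n=2$ the spectrum is symmetric. For $n\ge3$ the negative
eigenvalues contribute at most $(n-1)^{-\Lambda}=(n^{-\log(n-1)})^d$, and
$n^{-\log(n-1)}$ obeys the same bound as $\beta_n$. Hence
\[
\cn V^{0.45}\rho_\Lambda\le2dn\,(2n^{-0.55})^2\,2^{-0.15(d-2)}\le C .
\]
Finally, $\rho_m$ is nonincreasing and log-convex in $m$, and $P_1=\rho_2=1/\cn$.
Interpolating between $m=2$ and $m=\Lambda$ gives the second claim.
\end{proof}

The next lemma is needed only in case (H) with $n$ bounded.

\begin{lemma}[Trees with many repeats]\label{lem-rep}
Fix $n$, $\delta>0$ and $\alpha>0$. For all large $m$, uniformly in $d$, the number
of trees in $H(d,n)$ with $m$ edges and at least $\delta m$ repeats is at most
$(\alpha R)^m$, where $R=\max\{m,\cn\}$.
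\end{lemma}

\begin{proof}
Call a site of the tree \emph{heavy} if at least $m^{2/3}$ of its neighbours are
sites of the tree. Two vertices of $H(d,n)$ have at most $n$ common neighbours. If
there were $j=\lceil2m^{1/3}\rceil$ heavy sites, then the tree would have at least
$jm^{2/3}-nj^2>m+1$ sites. So there are at most $2m^{1/3}$ heavy sites.

Fix the shape, and record which vertices are repeats and which lie at heavy sites.
There are at most $C16^m$ ways to do so. Now choose the sites in the order of the
walks, with at most $R$ options each. Let $\vep<\delta/6$ be a small constant. One
of the following three cases occurs.

First, at least $\delta m/2$ repeats have a parent whose site is not heavy. Each
of them has at most $m^{2/3}$ options. Second, at least $\vep m$ vertices lie at
heavy sites. Then at least $\vep m/2$ of them are repeats, with at most $2m^{1/3}$
options each. In these two cases we save a factor $m^{cm}$ on $R^m$.

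Third, fewer than $\vep m$ vertices lie at heavy sites, and their numbers $k_i$ of
children sum to some $k\ge\delta m/2$. The children of a vertex form a set, which
can be chosen in at most $R^{k_i}/k_i!$ ways. So we save a factor
\[
\prod_ik_i!\ge k!/(\vep m)^k\ge(\delta/(6\vep))^{\delta m/2}.
\]
Taking $\vep$ small completes the proof.
\end{proof}

\subsection{Weighted counts}

An \emph{ear} of a multigraph is a new path whose interior vertices are new and
whose ends, possibly equal, are old. We can build $\Gamma(H)$ from the site $o$ by
adding pendant edges and exactly $\ell=\ell(H)$ ears. The \emph{cost} of $H$ is the
maximum of $0.45\sum_i\theta(m_i)$ over all such constructions, where
$m_1,\ldots,m_\ell$ are the lengths of the ears. It is at most $m(H)$, and it
depends only on the shape and pattern.

\begin{proposition}[Trees of given cost]\label{prop-count}
Let $m\le M+L$. Let $\mathcal H$ be a family of trees with $m$ edges, each having
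$\ell(H)\ge1$, at most $2\ell(H)+1$ leaves, and cost at least $\Phi$. Then
\[
\cn^{-m}\sum_{H\in\mathcal H}2^{12\ell(H)}\le C\cn^{-1}e^{0.01\theta(m)-\Phi}.
\]
\end{proposition}

\begin{proof}
Choose a constant $\eta>0$ with $\eta m\le0.01\theta(m)$ for all $m\le M+L$, and
then $z\in(0,1)$ with $(1+z)^3\le e^{\eta/2}$. We use the bound
$\sum_{i\le k}\binom mi\le z^{-k}(1+z)^m$.

There are $\frac1m\binom mk\binom m{k-1}$ plane trees with $m$ edges and $k$ leaves.
So, given $\ell$, there are at most $z^{-4\ell-2}(1+z)^{2m}$ shapes. Each has at
most $\binom m\ell m^\ell\le(m/z)^\ell(1+z)^m$ patterns. Given the shape and
pattern, a pendant edge can be placed in $G$ in $\cn$ ways, and an ear of length
$m_i$ in at most $\cn^{m_i}P_{m_i}$ ways. By Lemma~\ref{lem-rw}, the trees with
$\ell$ repeats therefore contribute at most
\begin{equation}\label{fixl}
C\,(C_1m/\cn)^\ell\,e^{\eta m/2-\Phi}
\end{equation}
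for a constant $C_1$. If $C_1m/\cn\le1/2$, then summing over $\ell\ge1$ proves the
claim. In case (M) this condition always holds, provided $K'$ is large.

Otherwise we are in case (H) and $c\cn\le m\le Cd\log n\le C\cn$, so $n$ is bounded.
For a small constant $\delta$, the sum of \eqref{fixl} over $\ell\le\delta m$ is at
most $Cm\,e^{3\eta m/4-\Phi}$. By Lemma~\ref{lem-rep} with $\alpha$ small, the
trees with $\ell>\delta m$ contribute at most $e^{-2m}\le e^{-m-\Phi}$. Since
$m\ge c\cn$, both bounds are at most $C\cn^{-1}e^{\eta m-\Phi}$.
\end{proof}

\begin{corollary}[Bridgeless trees and large cores]\label{cor-count}
\textup{(i)} For $a\ge1$,
\[
\sum_{m=a}^{M+L}(m+1)\,\cn^{-m}\sum_{\substack{H\text{ bridgeless}\\ m(H)=m}}2^{12\ell(H)}
\le C\cn^{-1}e^{-0.4\theta(a)} .
\]
\textup{(ii)} The sum of $32^{\ell(H)}\cn^{-m(H)}$ over all pairs $(\gamma,H)$ such
that $|\gamma|\le L$, $H$ is grown from $\gamma$ and $M<m(H)\le M+L$ is at most
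$Ce^{-9L}$.
\end{corollary}

\begin{proof}
A connected multigraph without bridges can be built from any one of its vertices by
adding ears only. By subadditivity, a bridgeless tree with $m$ edges thus has cost
at least $0.45\theta(m)$. Part (i) follows from Proposition~\ref{prop-count} and
$\theta(m)\ge cm$.

For (ii), consider one growth step. It adds a trail of length $k\le L$ between two
old sites. After contracting the old multigraph to a point this trail is closed, so
it can be built from ears. It therefore adds at least
$0.45\theta(k)\ge0.45k\,\theta(L)/L\ge0.2\kappa k$ to the cost. The total cost is at
least $0.2\kappa(m(H)-L)$, and $0.2\kappa(M-L)\ge9.8L$. Given $H$, the leaf $\gamma$
can be chosen in at most $3^{\ell(H)}$ ways. Now apply
Proposition~\ref{prop-count} and sum over $m$.
\end{proof}

\subsection{Proofs of Propositions \ref{prop-coef} and \ref{prop-tay}}

Proposition~\ref{prop-coef} is immediate from \eqref{trees} and
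Corollary~\ref{cor-count}(i).

\begin{proof}[Proof of Proposition \ref{prop-tay}]
Let $2\le r\le L$, and let $\pi_r'$ consist of the terms of $\pi_r$ of degree at
most $M$ in $p$. Then
\[
\pi_r-\pi_r'=x^r\,\E\Big[J_r(T)-\sum_{H\subseteq T,\ m(H)\le M}\hat J(H,\gamma)\Big].
\]
By Lemma~\ref{lem-supp}, the expression in brackets vanishes unless the core of $T$
has more than $M$ edges. In that case every grown $H\subseteq T$ with $m(H)\le M$,
including the spine, extends to a grown $H'\subseteq T$ with $M<m(H')\le M+L$. A
grown subtree of $H'$ is determined by its leaves other than $\gamma$, and each of
these shares its site with another walk of $H'$. So $H'$ has at most $4^{\ell(H')}$
grown subtrees, and the expression in brackets is bounded in absolute value by
$\sum_{H'}(2^L+32^{\ell(H')})$.

For a given walk $v$ of length $r$ and a given tree $H'$ containing it,
\begin{equation}\label{contain}
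\prob(\gamma=v,\ H'\subseteq T)\le\cn^{-r}p^{m(H')-r}\le C\cn^{-m(H')}.
\end{equation}
Corollary~\ref{cor-count}(ii) now gives
$\sum_{r=2}^L|\pi_r-\pi_r'|\le C2^Le^{-9L}\le CV^{-1}$.

Since $p^r$ divides $\pi_r$, the terms of degree at most $\Lambda$ in
$1-x-\sum_{r=2}^L\pi_r'$ are exactly those of $F$. The other terms total at most
$CV^{-0.4}$, by Corollary~\ref{cor-count}(i) with $a=\lfloor\Lambda\rfloor+1$.
\end{proof}

\section{Truncation of the renewal equation}\label{sec-trunc}

In this section $(T,\gamma)$ is the random tree of Section~\ref{sec-brw} with
$r=L$. Let $\sigma$ be its first cut, with $\sigma=\infty$ if there is none. Put
\[
\cJ'=\sum_{a=2}^L|J_a|,\qquad \cJ=1+\sum_{a=1}^L|J_a|=2+\cJ' .
\]

\subsection{Key ingredients}

\begin{lemma}[Moments and the first cut]\label{lem-mom}
For $1\le q\le10$ and $1\le b\le L$,
\[
\|\cJ'\|_q\le C\cn^{-1/q},\qquad \prob(\sigma>b)\le C\cn^{-1}e^{-0.4\theta(b)} .
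\]
\end{lemma}

\begin{proof}
Let $2\le a\le L$, and consider the core of the first $a$ generations with spine
$\gamma_a$. If $J_a\neq0$, then this core is a bridgeless tree $H$ with $m(H)\ge a$,
and $|J_a|\le2^{\ell(H)}$. If the core has more than $M$ edges, then it contains a
tree as in Corollary~\ref{cor-count}(ii), and we use $|J_a|\le2^L$ instead. By
\eqref{contain} and Corollary~\ref{cor-count},
\[
\E|J_a|^q\le C\cn^{-1}e^{-0.4\theta(a)}+C2^{10L}e^{-9L}\le C\cn^{-1}e^{-0.4\theta(a)}.
\]
Summing the $q$-th roots over $a$ gives the first bound.

Now suppose that $\sigma>b$. Let $H$ consist of the trivial walk, and repeat the
following while $m(H)<b$. Let $\gamma_s$ be the first spine vertex outside $H$. As
$s\le b$, there are $u\in T^s$ and $v\in T\setminus T^s$ with the same site. Add
both walks and their ancestors to $H$. Every new edge separates $u$ from $v$ in the
tree, and so is not a bridge of $\Gamma(H)$. We end with a bridgeless
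$H\subseteq T$ such that $b\le m(H)\le b+2L$.

Summing over the last spine vertex in $H$ shows that a given tree with $m\le 3L$
edges lies in $T$ with probability at most $C(m+1)\cn^{-m}$. The second bound
follows from Corollary~\ref{cor-count}(i).
\end{proof}

We regard $\tau$ as a matrix, so that $\tau^2$ is a matrix product. Inequalities
between matrices are entrywise.

\begin{lemma}[Short and long connections]\label{lem-tau}
There is a symmetric nonnegative matrix $h$, with row sums at most $CL^2$, such that
\[
\tau\le h+CV^{-0.4},\qquad \tau^2\le h+C\chi^2/V+CV^{-0.4}.
\]
\end{lemma}

\begin{proof}
Let $h_0=\sum_{m<L}x^mD^m$ and $h=h_0^2\ge h_0$. An open self-avoiding path is
either shorter than $L$ or can be split after $L$ steps. So the BK inequality
\cite{BK} gives $\tau\le h_0+x^LD^L\tau$, and hence
\[
\tau^2\le h+x^Lh_0D^L\tau+x^LD^L\tau^2 .
\]
For $i=1,2$, the entries of $D^L\tau^i$ are at most $K\chi^i/V$ in case (M). In
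case (H), Fourier inversion and \eqref{cited} bound them by
$\chi^i/V+(Cd)^i\rho_L$. The lemma follows from Lemma~\ref{lem-rw}, since
$\chi\le CV^{1/3}$ and, in case (H), $d\le CL$.
\end{proof}

Let $\Psi_a$ be the conditional expectation, given $(T,\gamma)$, of the number of
descendants of $\gamma_L$ that are alive when $T^a$ is continued beyond generation
$L$. By Lemma~\ref{lem-bfs}, $0\le\Psi_a\le\chi$. The next lemma shows that
$\Psi_a$ is insensitive to the part of the tree before an early cut.

For $b<L$, let $Z_b$ be the number of walks of length $L$ in $T^b\setminus T^{b+1}$.
Define
\[
Z=\sum_{b<L/2}Z_b\,I[\sigma>b],\qquad
Y=CV^{-0.4}|T|^2+\sum_{b<L/2}\ \sum_{\substack{u\in T^{b+1}\\|u|=L}}\
\sum_{v\in T^b\setminus T^{b+1}}h(\bar u,\bar v),
\]
where $I[\cdot]$ denotes an indicator and $C$ is large.

\begin{lemma}[Forgetting the past]\label{lem-forget}
If $a\le\sigma\le L/2$, then
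\[
|\Psi_a-U_{a,\sigma}\Psi_\sigma|\le\chi\,\big(C\chi^2V^{-1}Z+\min\{1,Y\}\big).
\]
\end{lemma}

\begin{proof}
We may assume that $U_{a,\sigma}=U_{\sigma,L}=1$, as otherwise both terms on the
left vanish. Let $S$ and $B$ be the sets in Lemma~\ref{lem-bfs} for $T^\sigma$ at
generation $L$. Since $\sigma$ is a cut, the sets for $T^a$ are $S\cup S'$ and
$B\cup B'$, where $S'$ and $B'$ consist of sites of walks outside $T^\sigma$. We
continue both trees using the same percolation configuration.

Let $y=\bar\gamma_L\in B$. For a vertex $w$, let $\omega$ and $\omega'$ be the least
admissible paths to $w$ for $T^\sigma$ and $T^a$ respectively, if they exist. Then
$|\Psi_a-\Psi_\sigma|$ is at most the expected number of $w$ for which exactly one
of $\omega,\omega'$ starts at $y$. Consider such a vertex $w$.

Suppose first that $\omega'$ starts at some $z\in B'$. Then $y$, $z$ and $w$ lie in
one cluster. By the tree-graph inequality \cite{AN}, the expected number of such
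$w$ is at most $\chi\sum_{z\in B'}\tau^2(y,z)$.

Otherwise $\omega'$, if it exists, is also admissible for $T^\sigma$. So $\omega$
exists. It must meet $S'$, or else it would equal $\omega'$. Let $y'\in B$ be the
starting point of $\omega$ and $z$ its first vertex in $S'$. If $y'=y$, then
$y\conn z$ and $z\conn w$ occur disjointly. If $y'\ne y$, then $\omega'$ starts at
$y$, and it avoids the part of $\omega$ up to $z$. Indeed, at a common vertex the
two initial segments would be admissible for both trees, and each would be least
for one of them. They would then coincide, although they have different starting
points. Thus $y'\conn z$ and $y\conn w$ occur disjointly. By the BK inequality,
\[
|\Psi_a-\Psi_\sigma|\le\chi\sum_{z\in B'}\tau^2(y,z)
+\chi\sum_{y'\in B}\sum_{z\in S'}\tau(y',z).
\]
Lemma~\ref{lem-tau} and $|B'|\le Z$ bound this by $\chi(C\chi^2V^{-1}Z+Y)$. The
left side is also at most $\chi$, which completes the proof.
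\end{proof}

\subsection{Proof of Proposition \ref{prop-trunc}}

As in the derivation of \eqref{piJ},
\[
x^{L-a}\,\E[\Psi_a\mid J_a]=\chi-\sum_{r<L-a}g_r\qquad(1\le a\le L),
\]
and similarly $x^L\E\Psi_0=\chi-\sum_{r<L}g_r$. Together with \eqref{renew}, this
gives the exact identity
\begin{equation}\label{key}
\chi\Big(1-\sum_{a=1}^L\pi_a\Big)-1=x^L\,\E\,\Xi,\qquad
\Xi=\Psi_0-\sum_{a=1}^LJ_a\Psi_a .
\end{equation}
We always have $|\Xi|\le\chi\cJ$. If $\sigma\le L/2$, then Lemma~\ref{lem-cut}(i)
and \eqref{Jdef} at $b=\sigma$ give
\[
\Xi=(\Psi_0-U_{0,\sigma}\Psi_\sigma)-\sum_{a=1}^\sigma J_a\,(\Psi_a-U_{a,\sigma}\Psi_\sigma).
\]
By Lemma~\ref{lem-forget}, therefore,
\begin{equation}\label{three}
\frac{\E|\Xi|}{\chi}\le\E\big[\cJ\,I[\sigma>L/2]\big]+\E\big[\cJ\min\{1,Y\}\big]
+\frac{C\chi^2}V\,\E[\cJ Z].
\end{equation}
We bound the three terms in turn. The offspring distribution off the spine has mean
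and variance at most $1+C/L$. So the usual Galton--Watson moment formulae give
$\E Z_b\le C$, $\E Z_b^2\le CL$ and $\E|T|^2\le L^C$.

By Lemma~\ref{lem-mom} and H\"older's inequality, the first term is at most
$\|\cJ\|_{10}\,\prob(\sigma>L/2)^{0.9}\le CV^{-0.36}$.

For the second term, condition on $\gamma_{b+1}$ and $T^b\setminus T^{b+1}$. A
given descendant of $\gamma_{b+1}$ of length $L$ lies in $T$ with probability at
most $CL\cn^{-(L-b-1)}$, and $L-b-1\ge L/2$. So, for each $v$, the conditional mean
of $\sum_uh(\bar u,\bar v)$ is at most $CL^3P_{L/2}$. Hence $\E Y\le L^CV^{-0.4}$,
and the second term is at most $\|\cJ\|_{10}(\E Y)^{0.9}\le CV^{-0.35}$.

For the third term, H\"older's inequality and Lemma~\ref{lem-mom} give
\begin{align*}
\E[\cJ Z]&\le2\E Z_0+\|\cJ'\|_2\|Z_0\|_2
+\sum_{1\le b<L/2}\|Z_b\|_2\Big(2\prob(\sigma>b)^{1/2}+\|\cJ'\|_4\,\prob(\sigma>b)^{1/4}\Big)\\
&\le C+C(L/\cn)^{1/2}\le C .
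\end{align*}
Substituting these bounds into \eqref{three} and dividing \eqref{key} by $\chi$
completes the proof. \qed

\section{The expansion for $H(d,n)$}\label{sec-exp}

We now use the variables $\nu=1/(n-1)$ and $y=(n-1)p$. Let $\chi_j$ be the
susceptibility of $H(j,n)$, with $\chi_0=1$, and put
\[
\Delta_j=\sum_{i=0}^j(-1)^{j-i}\binom ji\frac1{\chi_i},\qquad\text{so that}\qquad
\frac1{\chi_d}=\sum_{j=0}^d\binom dj\Delta_j .
\]

\subsection{Rationality}

Let $\mathcal R_j$ be the ring generated over $\Q$ by $y$ and the functions
$(1-iy)^{-1}$, $1\le i\le j$.

\begin{lemma}[Structure of the series]\label{lem-rat}
The coefficient of $y^m$ in $1/\chi_j$ is a polynomial in $\nu$ of degree at most
$m$. The coefficient of $\nu^k$ in the resulting double series lies in
$\mathcal R_j$, and equals $1-jy$ for $k=0$. For $j\ge2$, the series $\Delta_j$ is
divisible by $\nu^j$.
\end{lemma}

\begin{proof}
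Write $\tau(o,z)$ as a multilinear polynomial in separate edge probabilities, and
let $s(\Gamma)$ be the coefficient of the monomial with edge set $\Gamma$. This
integer depends only on $\Gamma$ as a graph with roots $o$ and $z$, and is unchanged
by subdividing edges. It vanishes unless $\Gamma$ is a union of self-avoiding paths
between the roots. We count the copies of $\Gamma$ by M\"obius inversion over the
partitions $\Pi$ of its vertex set. This gives
\begin{equation}\label{hom}
\chi_j=\sum_{\Gamma}\frac{s(\Gamma)\,p^{m}}{|\mathrm{Aut}\,\Gamma|}
\sum_\Pi\hom(\Gamma/\Pi)\prod_{b\in\Pi}(-1)^{|b|-1}(|b|-1)!\,.
\end{equation}
Here $\Gamma$ runs over isomorphism classes of doubly rooted graphs, $m$ is its
number of edges, and $\hom$ counts homomorphisms to $H(j,n)$ that send the first
root to $o$.

Once a direction is assigned to each edge, the homomorphisms are counted by a
product of chromatic polynomials divided by $n^j$. So $\hom(\Gamma/\Pi)$ is a
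polynomial in $n$. It is at most $(jn)^{|\Pi|-1}$. Hence $p^m\hom(\Gamma/\Pi)$ is
$y^m$ times a polynomial in $\nu$ of degree at most $m$, divisible by $\nu^\ell$,
where $\ell=m+1-|\Pi|$. Only paths contribute to the coefficient of $\nu^0$, which
is therefore $(1-jy)^{-1}$.

Call a vertex of $\Gamma$ special if it is a root, has degree other than $2$, or
lies in a block of size at least $2$. Suppressing the other vertices turns
$(\Gamma,\Pi)$ into a \emph{type}, whose edges represent paths. There are finitely
many types with $\ell\le k$. We may rewrite \eqref{hom} as a sum over types, with
rational weights, and over the lengths of these paths. The only constraint on the
lengths is that, among parallel paths, at most one has length $1$.

Let $A$ be the adjacency matrix. The contribution of a type is thus a finite
combination of sums, over the positions of its blocks, of products of entries of
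$pA$ and $(pA)^2(1-pA)^{-1}$. The eigenvalues of $pA$ are $y(j-i(1+\nu))$ for
$0\le i\le j$. The entries of its spectral projections are $n^{-j}$ times
polynomials in $n$ that depend only on the Hamming distance. The number of
placements of the blocks with prescribed distances is also a polynomial in $n$. So
the contribution of a type is a polynomial over $\Q$ in $y$, $\nu^{\pm1}$,
$(1+\nu)^{-1}$ and the functions $(1-y(j-i(1+\nu)))^{-1}$. Its coefficients in $\nu$
lie in $\mathcal R_j$. Since $(1-jy)^{-1}$ is a unit of $\mathcal R_j$, the first
two assertions follow on inverting $\chi_j$.

Finally, let $j\ge2$. By \eqref{trees} and inclusion--exclusion, $-\Delta_j$ is the
sum of $w(H)p^{m(H)}$ over the bridgeless trees in $H(j,n)$ that use all $j$
directions. Fix the shape, the pattern and the direction of each of the $m$ edges.
Every edge lies on a \emph{closing path}, by which we mean a path in the tree
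between two walks with the same site. For each direction, such a path imposes a
linear equation with coefficients $\pm1$ on the increments in that direction. So
there are $O(n^{m-j})$ such trees, and the coefficient of $y^m$ is $O(\nu^j)$.
\end{proof}

By Lemma~\ref{lem-rat}, as formal series,
\begin{equation}\label{Qk}
\frac1{\chi_d}=1-dy+\sum_{k\ge1}\nu^kQ_k(y,d),\qquad
Q_k(y,d)=\sum_{j=1}^k\binom dj\,[\nu^k]\Delta_j ,
\end{equation}
where $[\nu^k]$ extracts a coefficient. Each $Q_k$ is a polynomial in $d$ with
coefficients in $\mathcal R_k$. Treat $d$ as an indeterminate. The right side of
\eqref{Qk}, expanded around $y=1/d$, has a unique formal zero $y(\nu)=1/d+O(\nu)$.
We define the $c_k$ by
\begin{equation}\label{ck}
\nu\,y(\nu)=\sum_{k\ge1}c_k(d)\,(\nu/d)^k ,
\end{equation}
noting that $\nu/d=\cn^{-1}$. Then $c_{k+1}$ is a polynomial in $d^{\pm1}$ and in
the $y$-derivatives of $Q_1,\ldots,Q_k$ at $y=1/d$. It is therefore a rational
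function over $\Q$ with no poles outside $\{0,1,\ldots,k\}$.

\subsection{Proof of \eqref{main} and \eqref{centre}}

Fix $d\ge2$ and let $k_0=\lfloor d/3\rfloor$. For $n\ge3$, the nontrivial
eigenvalues of $D$ are at most $1-1/d$ in absolute value. So there is $n_0$ such
that (M) holds with $K=2d$, and $V$ is large enough for the results above, for all
$n\ge n_0$.

Write $f_m(\nu)=\sum_kf_{m,k}\nu^k$ for the coefficient in \eqref{formal}. By
Lemma~\ref{lem-rat}, it is a polynomial of degree at most $m$. Let $n_m$ be the
least integer that is at least $\max\{n_0,\,4m^2+1,\,e^{\kappa m/d}\}$, and let
$\nu_m=1/(n_m-1)$. Proposition~\ref{prop-coef}, applied to $H(d,n')$, gives
\[
|f_m(1/(n'-1))|\le Ce^{-0.4\kappa m}\qquad\text{for all }n'\ge n_m .
\]
Every point of $[0,\nu_m]$ is within $\nu_m^2$ of one of these arguments. By
Markov's inequality for polynomials, differentiation multiplies the supremum of
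$|f_m|$ on $[0,\nu_m]$ by at most $2m^2/\nu_m$. As $2m^2\nu_m\le1/2$, this supremum
is at most $Ce^{-0.4\kappa m}$. Applying Markov's inequality $k_0+1$ more times and
using $n_m\le Ce^{\kappa m/d}$, we get, for $0\le\nu\le\nu_m$,
\[
\Big|f_m(\nu)-\sum_{k\le k_0}f_{m,k}\nu^k\Big|
\le C\big(\nu m^2e^{\kappa m/d}\big)^{k_0+1}e^{-0.4\kappa m}.
\]
For large $n$, this applies to $\nu=1/(n-1)$ for every $m\le\Lambda$. The
exponential factor is largest at $m=0$ or at $m=\Lambda$. So the sum of these
errors over $m\le\Lambda$ is at most $\Lambda^C(\nu^{k_0+1}+V^{-0.4})$, which is
$o(V^{-1/3})$ because $k_0+1>d/3$.

For $k\le k_0$, the function $Q_k(x/d,d)$ has no pole in $|x|<3$, so
$|f_{m,k}|\le C2^{-m}$. For $x=1+O(1/\cn)$, the terms with $m>\Lambda$ in its
Taylor series therefore total $o(V^{-1/3})$. Thus, uniformly for such $x$,
\[
F(p)=1-x+\sum_{k=1}^{k_0}\nu^kQ_k(x/d,d)+o(V^{-1/3}).
\]
By \eqref{slope}, this holds at $p_*$. The implicit function theorem and \eqref{ck}
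give
\[
p_*=\hat p+o(\cn^{-1}V^{-1/3}).
\]
The terms of $\hat p$ with $k>\lceil d/3\rceil$ are $O(\cn^{-1}V^{-1/3})$, so
\eqref{main} follows from \eqref{root}.

For \eqref{centre}, let $p=\hat p(1-\mu V^{-1/3})$. If $\mu$ is large, then
$p\le p_c$ for large $n$, and $F(p)=(\mu+o(1))V^{-1/3}$ by \eqref{slope}. Put
$z=V^{1/3}/\chi(p)\ge1/\lambda$. By \eqref{approx}, $|z-\mu|\le Cz^{-2}+o(1)$. This
first gives $z\ge\mu/2$, and then \eqref{centre}. \qed

\subsection{The first three coefficients}

All expansions below are of formal power series. By \eqref{Qk}, we have to solve
\begin{equation}\label{eq3}
1+d\Big(\frac1{\chi_1}-1\Big)+\binom d2\Delta_2=O(\nu^3).
\end{equation}

We compute $\chi_1$ from an identity of R\'ath \cite{R}. Let $X$ be the cluster size
on the complete graph, and write $1-p=e^{-t/n}$ and $\delta=1-t$. Comparing the
laws of $X$ on $n$ and on $n+i$ vertices gives, up to terms of order $p^n$,
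\[
\E\Big[e^{-itX/n}\prod_{r=1}^{X-1}\Big(1+\frac i{n-r}\Big)\Big]=1\qquad(i\ge0).
\]
Each Taylor coefficient is a polynomial in $i$. With
$W=\sum_{r=1}^{X-1}(1-r/n)^{-1}-tX$, the coefficients of $i$ and $i^2$ yield
\[
\E W=0,\qquad \E W^2=\E\sum_{r=1}^{X-1}(1-r/n)^{-2}.
\]
To leading order $X$ has the Borel distribution, whose first three moments are
$\delta^{-1}$, $\delta^{-3}$ and $(3-2\delta)\delta^{-5}$. The first relation gives
$\E X=\delta^{-1}-(\delta^{-4}-\delta^{-2})/(2n)+O(n^{-2})$, and the second then gives
\[
\E X^2=\delta^{-3}+\big(-\tfrac72\delta^{-6}+3\delta^{-5}+\tfrac32\delta^{-4}-\delta^{-3}\big)n^{-1}+O(n^{-2}).
\]
Substituting this into the first relation at order $n^{-2}$, we find
\begin{equation}\label{chi1}
\frac1{\chi_1}=\delta+\frac{\delta^{-2}-1}{2n}
+\frac{-\frac32\delta^{-5}+\frac52\delta^{-4}-\frac16\delta^{-3}-\delta^{-2}+\frac16}{n^2}+O(n^{-3}).
\end{equation}

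For $\Delta_2$, let $G^*$ be the tree of $n$-cliques in which every vertex lies in
two cliques. It covers $H(2,n)$, and its susceptibility is $\chi_1/(2-\chi_1)$. So
$\Delta_2$ is the difference of the expansions \eqref{trees} for $H(2,n)$ and
$G^*$. A tree contributes to this difference only if it is bridgeless in $H(2,n)$
and has a closing path that does not close in $G^*$. Such a path uses both
directions.

Discard the $O(n^{m-3})$ trees in which the closing paths impose two independent
equations in one direction. In the remaining trees, each closing path contains all
or none of the edges of each direction. So the tree is a single closing path, that
is, a closed walk of length $m$ with one of $m+1$ marked positions, up to reversal.
It fails to close in $G^*$ exactly when its cyclic sequence of directions has at
least four runs. There are $2^m-2-m(m-1)$ such sequences, and each corresponds to
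$n^{m-2}+O(n^{m-3})$ closed walks. These trees have a single repeat in $H(2,n)$,
where \eqref{Jdef} gives $w=-1$, and no repeat in $G^*$. Hence
\begin{equation}\label{D2}
[\nu^2]\Delta_2=\sum_{m\ge4}\frac{m+1}2\big(2^m-2-m(m-1)\big)y^m
=\frac{y^4(5-10y+2y^2)}{(1-y)^4(1-2y)^2}.
\end{equation}

Put $\zeta=d/(d-1)$. By \eqref{chi1} and \eqref{D2}, the solution of \eqref{eq3} is
$t=1/d+t_1/n+t_2/n^2+O(n^{-3})$, where
\[
t_1=\frac{\zeta^2-1}2,\qquad
t_2=-\zeta^5+\tfrac52\zeta^4-\tfrac23\zeta^3-\zeta^2+\tfrac16
+\frac{5d^2-10d+2}{2(d-1)^3(d-2)^2}.
\]
Substituting $p=1-e^{-t/n}$ and $1/n=\nu/(1+\nu)$ gives
\[
c_1=1,\qquad c_2=d^2t_1-d-\tfrac12,\qquad
c_3=d^3(t_2-2t_1)-d^2t_1+d^2+d+\tfrac16 .
\]
These simplify to the stated expressions, which completes the proof of
Theorem~\ref{thm-ham}. \qed

\end{document}
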